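\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathcal{E}}
\calclayout

\begin{document}

\title[Entropy and curvature flow on complete graphs]{Entropy monotonicity and convergence of the Bakry-\'Emery curvature flow on complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cushing, Kamtue, Liu, M\"unch, Peyerimhoff and Snodgrass introduced a Ricci-type flow of Markov chains based on Bakry-\'Emery curvature. They conjectured that, on a complete graph, it takes every non-degenerate weighting scheme without laziness to the simple random walk. We prove this conjecture for any number of vertices, with exponential convergence. We also show that the flow converges from every degenerate initial scheme without laziness, and we classify all curvature sharp schemes without laziness on complete graphs. Such a classification was known only up to three vertices. The main tool is a monotonicity formula in the spirit of Perelman: we couple the flow to its heat equation and find an entropy which decreases along the coupled system after a finite time.
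\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the long time behaviour of the curvature flow of weighted graphs defined in \cite{CKLMPS25}. In Riemannian geometry, a principal use of the Ricci flow is to deform an arbitrary metric into a canonical one. On the two-sphere, for example, the normalized flow makes every metric round \cite{Ham88,Chow91}. We prove the corresponding statement for complete graphs, where the simple random walk plays the role of the round metric.

\medskip

We first fix the setting. Let $K_n$ be the complete graph on a set $V$ of $n\ge2$ vertices. In this paper a \emph{weighting scheme} is always Markovian and without laziness, so it is a matrix $P=(p_{xy})_{x,y\in V}$ with
$$ p_{xy}\ge0,\qquad p_{xx}=0,\qquad \sum_y p_{xy}=1. $$
It is \emph{non-degenerate} if $p_{xy}>0$ for all $x\ne y$. Reversibility is not assumed. We write $p^{(2)}_{xy}=\sum_zp_{xz}p_{zy}$. The \emph{simple random walk} has $p_{xy}=\frac1{n-1}$ for $x\neq y$. Results of \cite{CKLMPS25} are quoted with the numbering of the arXiv version.

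\subsection{Bakry-\'Emery curvature and curvature sharpness}
A weighting scheme has the Laplacian $\Delta f(x)=\sum_yp_{xy}(f(y)-f(x))$ and the bilinear operators
$$ 2\Gamma(f,g)=\Delta(fg)-f\Delta g-g\Delta f,\qquad
2\Gamma_2(f,g)=\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(g,\Delta f). $$
The \emph{Bakry-\'Emery curvature} $K_N(x)$ in dimension $N\in(0,\infty]$ is the largest $K$ for which
$$ \Gamma_2(f,f)(x)\ge\frac1N(\Delta f(x))^2+K\,\Gamma(f,f)(x)\qquad\text{for all $f:V\to\mathbb R$;} $$
see \cite{BE85} and, for graphs, \cite{Elw91,Sch99,LY10}. A vertex $x$ is \emph{curvature sharp} if, for some $N$, the combinatorial distance from $x$ gives equality with $K=K_N(x)$. A weighting scheme is curvature sharp if all vertices are. This notion originates in \cite{CLP20}, and we use it in the form of \cite[Definition 1.2]{CKLMPS25}.

\subsection{The curvature flow on complete graphs}
The curvature flow of \cite[Definition 1.4]{CKLMPS25} is modelled on the normalized Ricci flow. On $K_n$ its explicit equations \cite[Subsections 4.1 and 6.1]{CKLMPS25} become
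\begin{equation}\label{eq:flow}
p_{xy}'=p_{xy}^{(2)}-p_{xy}\left(1+2p_{yx}-3p_{xx}^{(2)}\right),\qquad x\ne y.
\end{equation}
We need two general facts \cite[Theorems 1.3 and 1.5]{CKLMPS25}. The solution $P(t)$ is a weighting scheme for all $t\ge0$, and it is non-degenerate if $P(0)$ is. The stationary solutions are exactly the curvature sharp weighting schemes.

On the basis of numerical experiments, \cite[Conjecture 1.8]{CKLMPS25} predicts that every non-degenerate solution of \eqref{eq:flow} tends to the simple random walk. The stationary solutions on $K_3$ were found by computer algebra \cite[Proposition 1.9]{CKLMPS25}. For each $n\ge4$, even the uniqueness of the non-degenerate stationary solution was left open. The companion paper \cite{CKLMPS23} contains further experiments and studies the local stability of equilibria.

\subsection{Structure of the paper and results}
Sections \ref{sec:entropy}, \ref{sec:dissipation} and \ref{sec:pair} establish the monotonicity of an entropy. Section \ref{sec:limits} draws the consequences for the flow. Our main result confirms the conjecture.

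\begin{thm}[Convergence to the simple random walk]\label{thm:main}
Let $P(t)$ be the curvature flow on $K_n$, $n\ge2$, starting at a non-degenerate weighting scheme. Then
$$ \lim_{t\to\infty}p_{xy}(t)=\frac1{n-1}\qquad\text{for all $x\ne y$.} $$
For $n\ge3$, the error is $O(e^{-\mu t})$ for every
$\mu<\min\left\{\frac{n+2}{(n-1)^2},\frac{n-2}{n-1}\right\}$.
\end{thm}

The bound on $\mu$ is the spectral gap of the linearized flow. Curvature is continuous on non-degenerate schemes \cite[Theorem 5.1]{CKLMPS25}, so all curvatures $K_\infty(x)$ tend to the same value $\frac12+\frac3{2(n-1)}$.

Degenerate initial schemes have other limits, and we can describe all of them. Recall that a \emph{recurrent class} of $P$ is a minimal non-empty set $C\subset V$ with $p_{xy}=0$ for $x\in C$, $y\notin C$.

\begin{thm}[Convergence for arbitrary initial schemes]\label{thm:all}
The curvature flow on $K_n$ converges for every initial weighting scheme. If $C_1,\dots,C_k$ are the recurrent classes of $P(0)$, then the limit $P^\infty$ has the following form:
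\begin{itemize}
\item[(i)] its restriction to each $C_i$ is the simple random walk on $C_i$;
\item[(ii)] the row of each vertex outside $C_1\cup\dots\cup C_k$ is a convex combination of the uniform distributions on $C_1,\dots,C_k$.
\end{itemize}
\end{thm}

This proves the convergence conjecture \cite[Conjecture 1.7]{CKLMPS25} for complete graphs without laziness. We make no claim about other graphs. Applied to stationary solutions, the theorem gives the following classification.

\begin{cor}[Curvature sharp weighting schemes for $K_n$]\label{cor:sharp}
A weighting scheme on $K_n$ is curvature sharp if and only if it satisfies \textup{(i)} and \textup{(ii)} for some disjoint sets $C_1,\dots,C_k\subset V$ with $k\ge1$ and $|C_i|\ge2$. In particular, the simple random walk is the only non-degenerate one.
\end{cor}

The many stationary solutions in Corollary \ref{cor:sharp} are one reason why the problem is difficult. Another is that no curvature assumption is made on the initial scheme. Even for large $n$, the transition rates may concentrate on a few vertices, so there is no small parameter. We obtain global control by coupling the flow to an auxiliary probability vector $r(t)$ which solves the heat equation of the evolving chain,
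\begin{equation}\label{eq:heat}
r_y'=\sum_xr_xp_{xy}-r_y .
\end{equation}

\begin{defin}[Entropy]
The \emph{entropy} of a non-degenerate weighting scheme $P$ and a positive probability vector $r$ on $V$ is
$$ \E(P,r)=\sum_{x\ne y}r_y\log\frac{r_y}{p_{xy}}+2\sum_x(1-r_x)\log(1-r_x), $$
where the first sum runs over ordered pairs.
\end{defin}

\begin{thm}[Entropy monotonicity]\label{thm:mono}
There is an absolute constant $c_0>0$ with the following property. Let $n\ge3$, let $P(t)$ be a non-degenerate solution of \eqref{eq:flow}, and let $r(t)$ be a positive probability vector solving \eqref{eq:heat}. At any time at which
\begin{equation}\label{eq:apriori}
p_{xy}\le\tfrac35\quad\text{and}\quad r_x\le\tfrac38\qquad\text{for all $x,y\in V$,}
\end{equation}
we have $\frac{d}{dt}\E(P,r)\le-c_0\,\Theta(P,r)$, where
$$ \Theta(P,r)=\sum_{x\ne y}r_xr_y\Big[\big((1-r_x)p_{xy}-r_y\big)^2+(r_x-r_y)^2\Big]. $$
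\end{thm}

Condition \eqref{eq:apriori} is no restriction for the long time behaviour. Every non-degenerate solution satisfies it after a finite time, for a suitable $r$ (Lemma \ref{lem:apriori}).

The derivative of $\E$ is not a sum of terms of one sign. We split it into contributions of pairs of vertices and add a correction whose total is zero. After this redistribution each pair contributes with the correct sign (Proposition \ref{prop:pair}). The resulting inequality does not involve $n$, which is why all complete graphs can be treated together.

\subsection{Related results on curvature flows}
The idea of coupling a curvature flow to a heat-type equation in order to find a monotone quantity is due to Perelman \cite{Per02}. He uses the conjugate heat equation, which runs backwards in time, while \eqref{eq:heat} runs forwards. The first sum in $\E$ is a sum of relative entropies, and the dissipation of relative entropy under a common Markov evolution is classical. Other discrete flows have been studied as follows.
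\begin{itemize}
\item Chow and Luo \cite{CL03} proved convergence results for the combinatorial Ricci flow of circle packings on surfaces.
\item Li and M\"unch \cite{LM24} proved convergence of a discrete time Ollivier curvature flow with surgery. Lin and Liu \cite{LL26} treated a prescribed curvature flow on graphs of girth at least six by turning it into a gradient flow.
\item Erbar and Kopfer \cite{EK20} related the heat flow on time-dependent weighted graphs to super Ricci flows for entropic curvature.
\item Hua, Lin and Wang \cite{HLW24} introduced a different Bakry-\'Emery flow, which changes vertex weights.
\end{itemize}
None of these results is used below.

\section{An entropy formula for the curvature flow}\label{sec:entropy}

In this section we establish the bounds \eqref{eq:apriori}, compute the derivative of the entropy, and reduce Theorem \ref{thm:mono} to an inequality for two vertices. We assume $n\ge3$ and write
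$$ U(\beta)=\beta-1-\log\beta\ \ge0,\qquad\beta>0. $$

\subsection{A priori bounds}

\begin{lemma}\label{lem:apriori}
For every non-degenerate solution $P(t)$ there are $t_0\ge0$ and a positive probability vector $r(t)$ solving \eqref{eq:heat} on $[t_0,\infty)$ such that \eqref{eq:apriori} holds for all $t\ge t_0$.
\end{lemma}

\begin{proof}
The function $M(t)=\max p_{xy}(t)$ is Lipschitz, and $M(0)<1$. Suppose that $p_{xy}=M\ge\frac35$. Using $p_{zy}\le1-p_{zx}$ and $p_{zx}\le M$, we obtain
\begin{align*}
p_{xy}'&=\sum_{z\ne x,y}p_{xz}(p_{zy}+3Mp_{zx})-M+Mp_{yx}(3M-2)\\
&\le(1-M)(1-M+3M^2)-M+M^2(3M-2)_+ .
\end{align*}
On $[\frac35,\frac23]$ the right hand side is $1-3M+4M^2-3M^3\le-\frac1{125}$. On $[\frac23,1)$ it is $(1-M)(1-2M)<0$. Hence $M(t)\le\frac35$ from some time $t_0$ onwards.

Solve \eqref{eq:heat} with $r_x(t_0)=\frac1n$. The total mass is preserved, and $-r_x\le r_x'\le\frac35(1-r_x)-r_x$ gives $0<r_x\le\frac38$.
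\end{proof}

\subsection{The derivative of the entropy}
For $x\ne y$ we put
$$ q_{xy}=\frac{p_{xy}}{r_y},\qquad \omega_{xy}=\frac{r_y}{1-r_x},\qquad \xi_{xy}=(1-r_x)q_{xy}. $$
Thus $\omega_{x\cdot}$ is the distribution $r$ conditioned to avoid $x$, and $\xi_{x\cdot}$ is the density of the row $p_{x\cdot}$ with respect to it.

\begin{prop}[Entropy formula]\label{prop:formula}
Along \eqref{eq:flow} and \eqref{eq:heat} we have
\begin{align*}
-\frac{d\E}{dt}={}&\sum_{x,y,z\text{ distinct}}r_yp_{yz}\,U\!\left(\frac{q_{xy}}{q_{xz}}\right)
+\sum_{\{x,y\}}r_xr_y(q_{yx}-q_{xy})\log\frac{(1-r_x)^2q_{yx}}{(1-r_y)^2q_{xy}}\\
&+3\sum_{x\ne y}r_xr_y\left(q_{yx}-\frac1{1-r_x}\right)(\xi_{xy}-1),
\end{align*}
where the second sum runs over unordered pairs.
\end{prop}

\begin{proof}
Since $\sum_yr_y'=0$, we have
$$ -\frac{d\E}{dt}=\sum_{x\ne y}r_y\frac{p_{xy}'}{p_{xy}}+\sum_{x\ne y}r_y'\log q_{xy}+2\sum_xr_x'\log(1-r_x). $$
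By \eqref{eq:flow}, the first term equals
$$ \sum_{x,y,z\text{ distinct}}r_yp_{yz}\frac{q_{xy}}{q_{xz}}-(n-1)-2+3\sum_x(1-r_x)p_{xx}^{(2)}. $$
Writing $r_y'=\sum_z(r_zp_{zy}-r_yp_{yz})$ and separating $z=x$, we find that the second term equals
$$ -\sum_{x,y,z\text{ distinct}}r_yp_{yz}\log\frac{q_{xy}}{q_{xz}}+\sum_{\{x,y\}}r_xr_y(q_{yx}-q_{xy})\log\frac{q_{yx}}{q_{xy}}. $$
The third term is $2\sum_{\{x,y\}}r_xr_y(q_{yx}-q_{xy})\log\frac{1-r_x}{1-r_y}$. The sum of $r_yp_{yz}$ over distinct $x,y,z$ is $n-2$. We therefore obtain the first two sums of the statement and the remainder
$$ 3\sum_x(1-r_x)p_{xx}^{(2)}-3=3\sum_{x\ne y}r_xr_yq_{yx}(\xi_{xy}-1). $$
This is the last sum of the statement, because $\sum_{y\ne x}r_y(\xi_{xy}-1)=0$ for every $x$.
\end{proof}

\subsection{Reduction to two vertices}\label{subsec:reduction}
The function $U(1/\alpha)$ grows only logarithmically in $\alpha$. So the terms of the first sum in Proposition \ref{prop:formula} which belong to a pair $x,y$ hardly notice it when the row of $x$ puts mass on vertices $z$ with very small $r_z$. The pairs $x,z$, on the other hand, then have a surplus. We transfer this surplus by means of the function
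$$ \chi(\xi)=\tfrac34(\xi-7)_++\tfrac34(\xi-19)_+ $$
and the identity
\begin{equation}\label{eq:null}
\sum_{x,y,z\text{ distinct}}r_x\,\omega_{xy}\omega_{xz}\big(\chi(\xi_{xz})-\chi(\xi_{xy})\big)=0,
\end{equation}
which holds by antisymmetry in $y$ and $z$.

Fix two vertices $x\ne y$. Until the end of Section \ref{sec:pair}, $z$ runs over $V\setminus\{x,y\}$, and we abbreviate
\begin{gather*}
X=\xi_{xy},\qquad Y=\xi_{yx},\qquad s=\frac{1-r_x}{1-r_y},\qquad u=s-1,\qquad Z=sY,\\
a=\omega_{xy},\qquad b=p_{yx},\qquad A=\frac{Z^2}b,\qquad
\omega_z=\omega_{xz},\qquad \xi_z=\xi_{xz},\qquad \beta_z=\frac{q_{yz}}{q_{yx}} .
\end{gather*}
Since $r$ and the rows of $P$ are probability vectors,
\begin{equation}\label{eq:moments}
\sum_z\omega_z=1-a=\frac{Y-b}Z,\qquad \sum_z\omega_z(\xi_z-X)=1-X,\qquad \sum_z\omega_z\beta_z=\frac{1-b}Z .
\end{equation}
The bounds \eqref{eq:apriori} give
\begin{equation}\label{eq:ranges}
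0<a,b\le\tfrac35,\qquad -\tfrac38\le u\le\tfrac35 .
\end{equation}
We define
\begin{align*}
H_0&=(Z-X)\log\frac{s^2Z}X-6(X+Z)+3(1+s)(1+XY),\\
D&=\sum_z\omega_z\left[A\beta_zU\!\left(\frac X{\xi_z}\right)+\frac{\xi_z}aU\!\left(\frac1{\beta_z}\right)+\chi(\xi_z)\right]\ \ge0,\\
H&=H_0+D-\chi(X)-s\chi(Y).
\end{align*}

\begin{prop}[Two-vertex inequality]\label{prop:pair}
There is an absolute constant $c_1>0$ such that \eqref{eq:apriori} and $X\le Y$ imply
$$ H\ge c_1\min\left\{1,\,(X-1)^2+(Y-1)^2+u^2\right\}. $$
\end{prop}

This is proved in Section \ref{sec:pair}. Let us first see how it yields the monotonicity.

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Add \eqref{eq:null} to the formula of Proposition \ref{prop:formula}. Label each unordered pair $\{x,y\}$ so that $X\le Y$, collect the terms with first indices $(x,y)$ or $(y,x)$, and take out the factor $r_xr_y/(1-r_x)$.

The first sum contributes the two $U$-terms of $D$. The second contributes $(Z-X)\log(s^2Z/X)$. The third contributes
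$$ 3(Z-1)(X-1)+3(X-s)(Y-1)=-6(X+Z)+3(1+s)(1+XY). $$
Finally, \eqref{eq:null} contributes
$$ \sum_z\omega_{xz}\big(\chi(\xi_{xz})-\chi(X)\big)+s\sum_z\omega_{yz}\big(\chi(\xi_{yz})-\chi(Y)\big)\ge\sum_z\omega_z\chi(\xi_z)-\chi(X)-s\chi(Y). $$
Hence $-\E'\ge\sum_{\{x,y\}}\frac{r_xr_y}{1-r_x}H$. The four squares which the pair contributes to $\Theta$ are $r_y^2(X-1)^2$, $r_x^2(Y-1)^2$ and twice $(1-r_y)^2u^2$. Each of them is at most $1$. So Proposition \ref{prop:pair} gives the theorem with $c_0=c_1/4$.
\end{proof}

\section{A lower bound for the dissipation}\label{sec:dissipation}

The result of this section is Proposition \ref{prop:D}, which bounds $D$ from below in terms of $X$, $Y$ and $s$ alone. Here and in the next section, all decimal numbers are exact, and constants have been rounded in the direction which weakens the inequality.

We use the following estimate, familiar from the proof of Pinsker's inequality:
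\begin{equation}\label{eq:pinsker}
2\beta\,U(1/\beta)\ge\frac{3(1-\beta)^2}{2+\beta}\qquad(\beta>0).
\end{equation}
Indeed, $2(2+\beta)\beta U(1/\beta)-3(1-\beta)^2$ has a double zero at $1$ and second derivative $4U(1/\beta)\geq0$. We also use
\begin{equation}\label{eq:Ulow}
U(1/\beta)\ge\frac{(1-\beta)^2}{2\beta},\qquad U(\beta)\ge\frac{(1-\beta)^2}2\qquad(0<\beta\le1).
\end{equation}

Assume \eqref{eq:apriori} and $Y>1$, and put
$$ d=1-X,\qquad h=Y-1,\qquad \eta=\frac hY,\qquad \nu=\frac{3Y}{2Y+1},\qquad m=\min\{1,s^2\}, $$
$$ \ell=\begin{cases}\frac32m\min\{1,\eta(1+d)\}&\text{if $X<1$,}\\ 0&\text{if $X\ge1$,}\end{cases}
\qquad L=\ell+\frac{a\ell^2}2,\qquad C=\frac{3L^2X^2}{4A}. $$
Since $1/Y=1-\eta$, $\eta(1-\eta)^2\le\frac4{27}$ and $\eta(1-\eta)\le\frac14$, we have for $X<1$
\begin{equation}\label{eq:ell}
\ell\le\tfrac29(1+d)Z^2,\qquad \ell\le\tfrac38(1+d)Z,\qquad X(1+d)\le1,\qquad X(1+d)^2\le\tfrac{32}{27}.
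\end{equation}

\subsection{Pointwise estimates}

\begin{lemma}\label{lem:Psi}
For $\xi>X$ let $\Omega(\xi)=\big(\ell(\xi-X)-\chi(\xi)\big)_+$. Then
$$ \Psi(\xi):=A\,U(X/\xi)-\Omega(\xi)-\frac{a\,\Omega(\xi)^2}{2(\xi-X)}\ \ge\ -C . $$
\end{lemma}

\begin{proof}
We may assume $X<1$. The function $U(X/\xi)$ is increasing for $\xi\ge X$ and concave for $\xi\ge2X$. On each of $[2X,7]$ and $[7,19]$, both $\Omega$ and $\Omega^2/(\xi-X)$ are convex, so $\Psi$ is concave. On $[19,\infty)$ the function $\Omega$ is non-increasing because $\ell\le\frac32$, so $\Psi$ is increasing. It therefore suffices to treat $\xi\le2X$, $\xi=7$ and $\xi=19$.

By \eqref{eq:ranges} we have $A\ge\frac53Z^2$, and with \eqref{eq:ell} we get
\begin{equation}\label{eq:LA}
\frac LA\le\frac2{15}(1+d)+\frac{81}{3200}(1+d)^2 .
\end{equation}

Let $\xi=\alpha X$ with $1<\alpha\le2$. Then $\Psi=A\big(U(1/\alpha)-\lambda(\alpha-1)\big)$, where $\lambda=LX/A\le\frac2{15}+\frac3{100}<\frac3{16}$. The quotient
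$$ \frac{U(1/\alpha)}{(\alpha-1)^2}=\int_0^1\frac{\tau\,d\tau}{(1+\tau(\alpha-1))^2} $$
is decreasing in $\alpha$ and exceeds $\frac13$ at $\alpha=\frac43$. For $\alpha\le\frac43$ this gives $\Psi\ge-\frac34A\lambda^2=-C$. On $[\frac43,2]$ the derivative $(\alpha-1)/\alpha^2$ of $U(1/\alpha)$ is at least $\frac3{16}$, so the bound persists.

At $\xi=7$ we have $\Psi/A=U(X/7)-(6+d)L/A$. The Taylor series of $-\log(1-d)$ and \eqref{eq:LA} give
\begin{align*}
U(X/7)&\ge1.088+0.857d+0.5d^2+0.333d^3,\\
(6+d)L/A&\le0.952+1.263d+0.336d^2+0.026d^3 .
\end{align*}
Using $d^3\ge d^2-d/4$, we find $\Psi(7)/A\ge0.136-0.483d+0.471d^2>0$.

At $\xi=19$ we have $\chi=9$. If $\Omega(19)>0$, then $\Omega$ and $\Omega^2/(19-X)$ only increase when $X$ is replaced by $0$ with $\ell$ fixed. Hence
$$ \Omega+\frac{a\,\Omega^2}{2(19-X)}\le(19\ell-9)+\frac{3}{190}(19\ell-9)^2\le5.7\ell^2+13.6\ell-7.72\le11.8\ell^2\le A(1+d)^2, $$
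where the last step uses \eqref{eq:ell}. The minimum of $-\log X-(2-X)^2$ on $(0,1]$ is attained at $1-1/\sqrt2$ and exceeds $-1.7$. Since $\log19-1>1.9$, we get $U(X/19)\ge(1+d)^2$. Thus $\Psi(19)\ge0$.
\end{proof}

Define
$$ w(\beta)=(1-\beta)_+\sqrt{\frac3{2+\beta}},\qquad \varphi(\beta)=\sqrt{A^2\beta^2+\frac{AX}aw(\beta)^2}-A\beta . $$
The function $w$ is a product of two non-negative, non-increasing convex functions, so it is convex. Therefore $\varphi$ is convex as well.

\begin{lemma}\label{lem:pointwise}
For all $\xi,\beta>0$ we have
$$ A\beta\,U(X/\xi)+\frac\xi a\,U(1/\beta)+\chi(\xi)\ \ge\ \ell(\xi-X)-C+\varphi(\beta). $$
\end{lemma}

\begin{proof}
If $\xi=\alpha X$ with $\alpha\le1$, then \eqref{eq:pinsker}, \eqref{eq:Ulow} and the AM-GM inequality show that the left hand side is at least
$$ A\beta\frac{(1-\alpha)^2}{2\alpha}+\frac{\alpha X\,w(\beta)^2}{2a\beta}\ \ge\ \varphi(\beta), $$
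which suffices.

Now let $\xi>X$. Since $\varphi(\beta)\le\frac{Xw(\beta)^2}{2a\beta}\le\frac XaU(1/\beta)$, it is enough to prove
\begin{equation}\label{eq:enough}
A\beta\,U(X/\xi)+\frac{\xi-X}a\,U(1/\beta)\ge\Omega(\xi)-C .
\end{equation}
For $\beta\ge1$ this follows at once from Lemma \ref{lem:Psi}. For $\beta\le1$ and any real $\lambda$, \eqref{eq:Ulow} gives
$$ U(1/\beta)-\lambda+\beta\left(\lambda+\frac{\lambda^2}2\right)\ge\frac{(1-\beta-\beta\lambda)^2}{2\beta}\ge0 . $$
With $\lambda=a\Omega/(\xi-X)$, the left hand side of \eqref{eq:enough} is thus at least $\Omega+\beta\Psi\ge\Omega-C$.
\end{proof}

\subsection{Summation over the remaining vertices}

\begin{prop}[Dissipation bound]\label{prop:D}
Assume \eqref{eq:apriori} and $Y>1$. Let $0<\gamma\le\frac14$ and $0<\theta\le1-\frac{2\gamma}{4-3\gamma}$. Then $1+\theta Yu>0$ and
$$ D\ \ge\ \ell d-\min\left\{\frac X{12},\frac{27\eta^2}{64}\right\}+\frac{h\sqrt{8\gamma\theta\nu XZ}}{1+\theta Yu}-\gamma Z . $$
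\end{prop}

\begin{proof}
By \eqref{eq:moments}, the weighted mean of the $\beta_z$ is $\bar\beta=\frac{1-b}{Y-b}\le\frac1Y$, and $aZ=b+Yu$. In particular $Yu>-1$. Lemma \ref{lem:pointwise}, \eqref{eq:moments} and Jensen's inequality give
$$ D\ge\ell d-(1-a)C+jZ,\qquad\text{where } j=(1-a)\varphi(\bar\beta)/Z\ge0 . $$

We first estimate $(1-a)C=\frac34b(1-a)L^2X^2/Z^2$, which vanishes unless $X<1$. Since $(1-a)(1+\frac34a)^2\le\frac{343}{324}$, \eqref{eq:ell} gives
$$ (1-a)C\le\frac34\cdot\frac35\cdot\frac{343}{324}\cdot\frac9{64}\cdot\frac{32}{27}\,X\le\frac X{12}. $$
For the second bound, note that $b(1-a)/Z^2=b(Y-b)/Z^3\le1/(4Ys^3)$ and
$$ LX\le\tfrac32m\eta\,(1-d^2)\big(1+0.45\eta(1+d)\big)\le\tfrac32m\eta\,(1+0.45\eta+0.45\eta d-d^2)\le\tfrac32m\eta\sqrt Y. $$
The last step holds because $0.45\eta d-d^2\le0.06\eta^2$ and $\sqrt Y=(1-\eta)^{-1/2}\ge1+\frac12\eta+\frac38\eta^2$. Since $m^2\le s^3$, we obtain $(1-a)C\le\frac{27}{64}\eta^2$.

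It remains to estimate $j$. Let $\kappa=\frac b{2(1-b)}\le\frac34$. We have $(1-a)\bar\beta=(1-b)/Z$ and $(1-a)(1-\bar\beta)=h/Z$, so the definition of $\varphi$ gives
$$ 2(1-b)(b+Yu)\,j(1+\kappa j)=\frac3{2+\bar\beta}\,\frac{h^2X}Z\ \ge\ \frac{\nu h^2X}Z . $$
We combine this with
$$ (j+\gamma)^2-4\gamma(1-\kappa\gamma)\,j(1+\kappa j)=\big((1-2\kappa\gamma)j-\gamma\big)^2\ge0 $$
and with
$$ \frac{1-b}{1-\kappa\gamma}=1-b+\frac{b\gamma}{2(1-\kappa\gamma)}\le1-\theta b,\qquad (1-\theta b)(b+Yu)\le\frac{(1+\theta Yu)^2}{4\theta}. $$
The result is $(j+\gamma)^2(1+\theta Yu)^2\ge8\gamma\theta\nu h^2X/Z$, which finishes the proof.
\end{proof}

\section{Proof of the two-vertex inequality}\label{sec:pair}

This section proves Proposition \ref{prop:pair}, so we assume \eqref{eq:apriori} and $X\le Y$. For $Y\le\frac32$ we bound $H$ from below by positive definite quadratic forms. For $Y\ge\frac32$ we reduce the claim to inequalities in one variable.

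\subsection{The range $Y\le\frac32$}
Here $\chi(X)=\chi(Y)=0$, so $H=H_0+D$. We keep the notation $d=1-X$, $h=Y-1$ and put $G=\sqrt{XY}$, $g=1-G$. The inequality $(Z-X)\log(Z/X)\ge4(\sqrt Z-\sqrt X)^2$ gives, after rearranging,
\begin{equation}\label{eq:H0}
H_0\ge4g^2-2dh+u\,(3g^2+2G-2X)+Q,
\end{equation}
where
$$ Q=4G(\sqrt s-1)^2+2Ys\,U(1/s)+2X\,U(s). $$
By \eqref{eq:ranges}, \eqref{eq:pinsker} and \eqref{eq:Ulow}, we have
\begin{equation}\label{eq:Q}
Q\ge\tfrac56Yu^2\quad\text{for all $u$,}\qquad Q\ge(G+X+Y)u^2\quad\text{for $u\le0$.}
\end{equation}

\begin{lemma}\label{lem:small}
Proposition \ref{prop:pair} holds if $Y\le1$.
\end{lemma}

\begin{proof}
We have $dh\le0$ and $0\le G-X\le Gg$. For $u\ge0$, \eqref{eq:H0} gives $H\ge4g^2+Q$. For $u\le0$ we use $3ug^2\ge-\frac98g^2$ and $2uGg+Gu^2\ge-g^2$. In both cases $H\ge\frac{15}8g^2+\frac56Yu^2$. This suffices, since $Y\ge1-g$ and $0\le1-Y\le1-X\le2g$.
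\end{proof}

\begin{lemma}\label{lem:medium}
Proposition \ref{prop:pair} holds if $1<Y\le\frac32$.
\end{lemma}

\begin{proof}
Now $0<h\le\frac12$, $\eta\le\frac13$ and $|g|\le1$. From $X=(1-\eta)G^2$ we obtain
\begin{equation}\label{eq:subst}
\begin{gathered}
d=\eta+(1-\eta)(2g-g^2),\qquad dh=\eta h+\eta(2g-g^2),\\
G-X=\eta+(1-2\eta)g-(1-\eta)g^2,\qquad G+X+Y\ge3-(3-2\eta)g+(1-\eta)g^2 .
\end{gathered}
\end{equation}
So it is enough to bound $H$ from below by a positive multiple of $g^2+\eta^2+u^2$.

We apply Proposition \ref{prop:D} with $\gamma=1.62\eta^2$ and $\theta=1-\eta/3=1/\nu$. This is admissible because $2\gamma/(4-3\gamma)\le\eta^2\le\eta/3$. Put $J=\frac32dh-\frac38\eta h^2$ and $u_-=\min\{u,0\}$. Since $\frac32\eta d(1+d)-J=\frac32\eta(d-h/2)^2$, and $J\le0$ when $X\ge1$, we have
$$ \ell d\ge m\max\{J,0\}\ge(1+2u_-)J . $$
As $\theta Y=1+\frac23h\ge1$, Bernoulli's inequality gives
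$$ \frac{\sqrt s}{1+\theta Yu}\ge s^{1/2-\theta Y}\ge1-\left(\tfrac12+\tfrac23h\right)u . $$
Therefore
$$ D\ge(1+2u_-)J-\tfrac{27}{64}\eta^2+\eta h\Big[1.98-3.6g-u\big(1.62+(1.8+2.4h)G\big)\Big]. $$
Adding \eqref{eq:H0} and inserting \eqref{eq:subst}, we arrive at $H\ge B+uB_\pm+Q$, where the sign is that of $u$ and
\begin{align*}
B&=(4+\tfrac12\eta)g^2-(1+3.6h)\eta g+\big(1.48-\tfrac{27}{64}+1.105h-0.375h^2\big)\eta^2\\
&\ge4g^2-(1+3.6h)\eta g+(1.05+0.92h)\eta^2,\\
B_+&=(1+2\eta)g^2+\big(2-4\eta+\eta h(1.8+2.4h)\big)g+(2-3.42h-2.4h^2)\eta,\\
B_-&=(1-\eta)g^2+\big(2+2\eta+\eta h(1.8+2.4h)\big)g+(2-0.42h-3.15h^2)\eta .
\end{align*}

Let $u\ge0$. The coefficient of $g$ in $B_+$ lies in $[0,2]$, and $2-3.42h-2.4h^2\ge-\eta$. If $g\le0$, then $u\le\frac35$ and \eqref{eq:Q} give
$$ H\ge4g^2+2ug+\tfrac56u^2+0.45\eta^2 . $$
If $g\ge0$, they give
$$ H\ge4g^2-(1+3.6h)\eta g+(0.45+0.92h)\eta^2+\tfrac56u^2 . $$
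Both right hand sides are positive definite forms in $(g,\eta,u)$. For the second one it suffices to check $h=0$ and $h=\frac12$, since its coefficients are affine in $h$.

Now let $u=-\kappa$ with $0\le\kappa\le\frac38$. We use the second bound in \eqref{eq:Q} together with \eqref{eq:subst}. The total coefficient of $g^2$ is then at least $4-\kappa(1-\kappa)\ge3.75$. If $g\le0$, all terms linear in $g$ are non-negative, and
$$ H\ge3.75g^2+1.05\eta^2-2\eta\kappa+3\kappa^2, $$
which is positive definite. If $g\ge0$, we use $\kappa^2g\le\frac38\kappa g$ and
$$ \eta(1.25+1.8h+2.4h^2)\le1.85h,\qquad 2-0.42h-3.15h^2\le2.4-2.6h $$
to obtain
\begin{multline*}
H\ge3.75g^2+(1.05+0.92h)\eta^2+3\kappa^2-(1+3.6h)\eta g\\
-(3.125+1.85h)g\kappa-(2.4-2.6h)\eta\kappa .
\end{multline*}
Again the coefficients are affine in $h$. Completing the square in $\kappa$ leaves at least
$$ 2.93g^2-2.25\eta g+0.57\eta^2\quad(h=0),\qquad 2.38g^2-3.5425\eta g+1.4\eta^2\quad(h=\tfrac12). $$
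Both discriminants are negative, so the form is positive definite, uniformly in $h\in[0,\frac12]$.
\end{proof}

\subsection{The range $Y\ge\frac32$}

\begin{lemma}\label{lem:large}
If $Y\ge\frac32$, then $H\ge Z/200$.
\end{lemma}

Since $Z\ge\frac{15}{16}$ in this range, Lemmas \ref{lem:small}, \ref{lem:medium} and \ref{lem:large} together prove Proposition \ref{prop:pair}.

\begin{proof}
If $X\ge7$, then $2|\log s|\le1$, $\chi(\xi)\le\frac32\xi$ and $X+Z\le(1+s)Y$ give $H\ge(21-8.5)(1+s)Y$. So we may assume $\chi(X)=0$.

\smallskip
\emph{Step 1: Elimination of $X$.} We choose parameters according to the following table.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
Y&k&\ell_0&\ell_1\\ \hline
{[\frac32,2]}&0&\frac78(Y-\frac12)&Y-\frac12\\
{[2,3]}&1&\frac1{16}(17+2Y)&\frac32\\
{[3,\infty)}&2&\frac{23}{16}&\frac32
\end{array}
$$
Then $\ell d\ge m(\ell_0-\ell_1X)$. This is clear for $X\ge1$. For $X<1$ and $Y\le2$ it follows from $\frac32\eta\ge\frac14(2Y-1)$ and $d(1+d)\ge2d-\frac14$. For $X<1$ and $Y\ge2$ it follows from
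$$ \tfrac32d\min\{1,\eta(1+d)\}\ge\tfrac32d-\frac3{8Y(Y-1)}, $$
since the last fraction is at most $\frac1{16}(7-2Y)$ on $[2,3]$, by convexity, and at most $\frac1{16}$ on $[3,\infty)$.

We apply Proposition \ref{prop:D} with $\gamma=\frac14$ and $\theta=\frac56$. Put $\tau=X/Z$ and $T=\frac56Y$. Since $\sqrt\lambda\ge\frac12+\frac14\log(4\lambda)$ for $\lambda>0$, we get
$$ \frac DZ\ge\frac{m\ell_0}Z-\left(m\ell_1+\frac1{12}\right)\tau+\frac14+\frac14\log\frac{20\nu h^2\tau}{3(1+Tu)^2}. $$
We also have
$$ \frac{H_0}Z=(1-\tau)\left(\log\frac1\tau+2\log s\right)-6(1+\tau)+\frac3Y+\frac3Z+3(1+s)Y\tau . $$
Define
$$ K(s)=3(1+s)Y-\tfrac{73}{12}-k-2\log s-m\ell_1 . $$
We will see in Step 3 that $K(s)>0$. Using
$$ \tau\log\frac1\tau\le k\tau+e^{-k-1}\qquad\text{and}\qquad\frac34\log\frac1\tau+K\tau\ge\frac34+\frac34\log\frac{4K}3, $$
we obtain $H/Z\ge W(s)-\chi(Y)/Y$, where
\begin{multline*}
W(s)=\frac34\log\frac{4K(s)}3+\frac14\log\frac{20\nu h^2}3-\frac12\log(1+Tu)\\
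+2\log s+\frac3Y+\frac{3+m\ell_0}{sY}-5-e^{-k-1}.
\end{multline*}

\smallskip
\emph{Step 2: The value at $s=1$.} We use $\nu\ge\frac98$ on $[\frac32,2]$ and $\log\nu\ge\log\frac32-\frac1{2Y}$ on $[2,\infty)$. On the three intervals of the table, $W(1)$ is then bounded below by
\begin{align*}
f_1(Y)&=\tfrac34\log\tfrac{60Y-67}9+\tfrac12\log(Y-1)+\tfrac{89}{16Y}-3.9892,\\
f_2(Y)&=\tfrac34\log\tfrac{72Y-103}9+\tfrac12\log(Y-1)+\tfrac{111}{16Y}-4.4347,\\
f_3(Y)&=\tfrac34\log\tfrac{72Y-115}9+\tfrac12\log(Y-1)+\tfrac{117}{16Y}-4.4742,
\end{align*}
respectively. Each function $Y^2f_i'(Y)$ is convex, because $Y^2/(Y-c)$ is convex for $Y>c$. Since $f_1'(2)<0$ and $f_2'(3)<0$, the derivatives of $f_1$ and $f_2$ can only change sign from positive to negative on their intervals. Their minima on subintervals are therefore attained at endpoints, and
$$ f_1(\tfrac32)>0.076,\quad f_1(2)>0.121,\quad f_2(2)>0.171,\quad f_2(\tfrac52)>0.152,\quad f_2(3)>0.121 . $$
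The function $Y^2f_3'(Y)$ is increasing on $[3,\infty)$, exceeds $-0.251$ at $3$, and is positive at $3.6$. As $f_3(3)>0.123$, it follows that $f_3>0.123-0.251\,(\frac13-\frac1{3.6})>0.109$ on $[3,\infty)$.

\smallskip
\emph{Step 3: The dependence on $s$.} We have $K(1)>0$, and \eqref{eq:Ulow}, $\ell_1\ge1$ and $u\ge-\frac38$ give
$$ K(s)-K(1)\ge\begin{cases}(3Y-2)u&\text{if $u\ge0$,}\\ \big(3Y-2-2\ell_1+\frac38(\ell_1-1)\big)u&\text{if $u\le0$.}\end{cases} $$
Hence $K(s)\ge K(1)(1+cu)\ge K(1)s^c>0$, with the constants $c\in(0,1)$ in the table below, and with $c=\frac12$ for $Y\ge3$, $u\ge0$.

Put $v=1-1/s$, so that $1+Tu=s(1+(T-1)v)$. For $u\ge0$ we obtain
\begin{equation}\label{eq:Wplus}
W(s)-W(1)\ge\left(\frac{3c}4+\frac32\right)\log s-\frac{3+\ell_0}Yv-\frac12\log\big(1+(T-1)v\big).
\end{equation}
For $u\le0$ we have $m/s=s\ge1+\log s$, and therefore
$$ W(s)-W(1)\ge\left(\frac{3c}4+\frac32+\frac{\ell_0}Y\right)\log s-\frac3Yv-\frac12\log\big(1+(T-1)v\big). $$
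Now use $\log(1+(T-1)v)\le(T-1)v$, and recall that $\log s$ and $v$ have the sign of $u$. Bounding the coefficients over each interval gives
$$ W(s)-W(1)\ge N_1\log s-N_2v\ge-N_1\,U(N_2/N_1), $$
with the following constants. The last column comes from Step 2.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{cc|ccc|cc}
Y&u&c&N_1&N_2&N_1U(N_2/N_1)&W(1)\\ \hline
{[\frac32,2]}&\ge0&0.9&2.175&2.709&<0.057&>0.076\\
{[\frac32,2]}&\le0&0.27&2.360&1.833&<0.070&>0.076\\
{[2,3]}&\ge0&0.5&1.875&2.490&<0.084&>0.121\\
{[2,\frac52]}&\le0&0.45&2.494&1.736&<0.146&>0.152\\
{[\frac52,3]}&\le0&0.45&2.388&1.736&<0.110&>0.121\\
{[3,\infty)}&\le0&0.5&2.355&1.750&<0.095&>0.109
\end{array}
$$
This proves the lemma for $Y\le3$.

For $Y\ge3$ and $u\ge0$ we insert $\log s\ge v$ and $\ell_0\le\frac32$ into \eqref{eq:Wplus}. With $\zeta=(T-1)v\ge0$ we find
\begin{equation}\label{eq:Wlarge}
W(s)-W(1)\ge\tfrac12\big(\lambda\zeta-\log(1+\zeta)\big)\ge-\tfrac12U(\lambda)
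\qquad\text{if }\ 0<\lambda\le\frac{4.5\,(Y-2.4)}{Y(Y-1.2)} .
\end{equation}
For $3\le Y\le7$ we may take $\lambda=\frac12$, and $\frac12U(\frac12)<0.097$. Since $\chi(Y)=0$ and $W(1)>0.109$ there, the lemma holds for $Y\le7$.

\smallskip
\emph{Step 4: The range $Y\ge7$.} Here $\lambda=4.5/(Y+2.4)$ is admissible in \eqref{eq:Wlarge}, and $\frac12U(\lambda)>0.095$. So $W(s)\ge f_3(Y)-\frac12U(\lambda)$ for both signs of $u$. For $Y\ge7$ we have
$$ \tfrac34\log\left(1-\tfrac{1.6}Y\right)\ge-\tfrac{1.37}Y,\qquad
\tfrac12\log\left(1-\tfrac1Y\right)\ge-\tfrac{0.54}Y,\qquad
\tfrac12\log\left(1+\tfrac{2.4}Y\right)+\tfrac\lambda2\le\tfrac{3.45}Y . $$
These estimates give
$$ W(s)\ge\frac34\log Y+\frac{1.95}Y-1.663 . $$
On the other hand, $\chi(Y)/Y=\max\{\frac34-\frac{5.25}Y,\frac32-\frac{19.5}Y\}$. Minimizing over all $Y>0$, we find
\begin{align*}
\tfrac34\log Y+\tfrac{7.2}Y-1.663&\ge\tfrac34(1+\log9.6)-1.663>0.78,\\
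\tfrac34\log Y+\tfrac{21.45}Y-1.663&\ge\tfrac34(1+\log28.6)-1.663>1.6 .
\end{align*}
Thus $W(s)-\chi(Y)/Y>0.03$, and the proof is complete.
\end{proof}

\section{Limits of the curvature flow}\label{sec:limits}

In this last section we prove Theorems \ref{thm:main} and \ref{thm:all} and Corollary \ref{cor:sharp}. The entropy shows that the flow approaches the simple random walk on some clique. We then show that, for a non-degenerate solution, this clique must be the whole graph.

\subsection{Non-degenerate initial schemes}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $K_2$ there is only one weighting scheme, so let $n\ge3$. Choose $t_0$ and $r(t)$ by Lemma \ref{lem:apriori}. By Theorem \ref{thm:mono}, $\E$ is non-increasing on $[t_0,\infty)$. Moreover,
\begin{equation}\label{eq:Elower}
\E\ge\sum_{x\ne y}r_y\log\frac1{p_{xy}}-(n-1)\log n-2,
\end{equation}
and all terms of the sum are non-negative. Hence $\int_{t_0}^\infty\Theta\,dt<\infty$. The function $\Theta$ is a polynomial and the solution has bounded derivative, so $\Theta\to0$.

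At any accumulation point of $(P(t),r(t))$ we thus have $\Theta=0$. This means that $r$ is uniform on its support $S$ and that $p_{xy}=1/(|S|-1)$ for distinct $x,y\in S$. There are only finitely many such vectors $r$, and $r(t)$ is continuous, so $r(t)$ converges to one of them. With $m=|S|$, which is at least $3$ by \eqref{eq:apriori}, we conclude that
\begin{equation}\label{eq:clique}
p_{xy}(t)\to\frac1{m-1},\qquad p_{xz}(t)\to0\qquad\text{for distinct $x,y\in S$ and $z\notin S$.}
\end{equation}

Suppose that $S\ne V$. By \eqref{eq:Elower}, the rates $p_{zx}$ with $z\notin S$ and $x\in S$ stay bounded away from zero. Let
$$ R(t)=\max\left\{\frac{p_{zx}(t)}{p_{zy}(t)}:\ z\notin S,\ x,y\in S\right\}\ \ge1 . $$
This is a Lipschitz function. At almost every time, any maximizing triple satisfies
$$ (\log R)'=\sum_wp_{zw}\left(\frac{p_{wx}}{p_{zx}}-\frac{p_{wy}}{p_{zy}}\right)-2(p_{xz}-p_{yz}). $$
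The terms with $w\notin S$ are non-positive by maximality. Applying \eqref{eq:clique} to the others, we obtain
$$ (\log R)'\le\frac{\sum_{w\in S}p_{zw}}{m-1}\left(\frac1{p_{zx}}-\frac1{p_{zy}}\right)+o(1)\le-\frac{R-1}{m-1}+o(1). $$
Therefore $R(t)\to1$, and so $\limsup p_{zx}(t)\le\frac1m$ for all $z\notin S$ and $x\in S$.

Fix $z\notin S$ and put $\varepsilon(t)=\sum_{x\in S}p_{xz}(t)>0$. For $x\in S$ we have $\sum_{y\in S}p_{yx}\to1$ and $p_{xx}^{(2)}\to\frac1{m-1}$. So \eqref{eq:flow} gives
$$ \varepsilon'\ge\sum_{x\in S}p_{xz}\Big(\sum_{y\in S}p_{yx}-1-2p_{zx}+3p_{xx}^{(2)}\Big)\ge\left(\frac3{m-1}-\frac2m-o(1)\right)\varepsilon . $$
Hence $\varepsilon$ is eventually increasing, which contradicts \eqref{eq:clique}. Thus $S=V$, and $P(t)$ converges to the simple random walk.

\smallskip

For the rate, we linearize \eqref{eq:flow} at the limit. Put $\delta=\frac1{n-1}$. A tangent vector is a matrix $E$ with zero diagonal and zero row sums. If $c_y$ denotes its column sums, the linearized equation is
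$$ E_{xy}'=-(1+\delta)E_{xy}-2\delta E_{yx}+\delta c_y+3\delta^2c_x,\qquad x\ne y . $$
Summing over $x$ gives $c_y'=-(\delta+3\delta^2)c_y$. On the invariant subspace $\{c=0\}$, symmetric matrices have eigenvalue $-(1+3\delta)$ and antisymmetric matrices have eigenvalue $-(1-\delta)$. The largest eigenvalue is therefore
$$ -\min\{\delta+3\delta^2,\,1-\delta\}=-\min\left\{\frac{n+2}{(n-1)^2},\frac{n-2}{n-1}\right\}, $$
and the stated rate follows from the principle of linearized stability.
\end{proof}

\subsection{Degenerate initial schemes and curvature sharpness}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We have $p_{xy}'\ge p_{xy}^{(2)}-3p_{xy}$. By induction on the length of the path, $p_{xy}(t)>0$ for all $t>0$ whenever $x\neq y$ and a path of positive initial rates leads from $x$ to $y$.

Let $C$ be a recurrent class of $P(0)$. It has at least two elements, as there is no laziness. The rates from $C$ to its complement satisfy a homogeneous linear system and vanish initially, so they vanish for all times. The restriction of $P(t)$ to $C$ thus solves \eqref{eq:flow} on the complete graph with vertex set $C$, and it is non-degenerate for $t>0$. Theorem \ref{thm:main} gives (i).

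Let $V_0$ be the set of vertices outside all recurrent classes. For $z\in V_0$ put $\mu_i(z)=\sum_{y\in C_i}p_{zy}$ and $\mu(z)=\sum_i\mu_i(z)$. Summing \eqref{eq:flow} over $y\in C_i$ gives
$$ \mu_i(z)'=\sum_{w\in V_0}p_{zw}\mu_i(w)+3p_{zz}^{(2)}\mu_i(z)\ \ge0 . $$
So $\mu_i(z)$ increases to a limit $\mu_i^\infty(z)$, and $\mu(z)'\ge(1-\mu(z))\min_{w\in V_0}\mu(w)$. Every vertex has a path to a recurrent class, so this minimum is positive for $t>0$, and it is non-decreasing. Hence $\mu(z)\to1$. In particular, $p_{zw}\to0$ for $w\in V_0$, and $p_{zz}^{(2)}\to0$. For $y\in C_i$, equation \eqref{eq:flow} now reads
$$ p_{zy}'=\frac{\mu_i^\infty(z)-p_{zy}}{|C_i|-1}-p_{zy}+o(1). $$
Therefore $p_{zy}\to\mu_i^\infty(z)/|C_i|$, which proves convergence and (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
A curvature sharp scheme is stationary, so it equals its own limit, and Theorem \ref{thm:all} applies.

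Conversely, let $P$ satisfy (i) and (ii). For distinct $x,y\in C_i$ and $m=|C_i|$, both $p_{xy}^{(2)}$ and $p_{xy}(1+2p_{yx}-3p_{xx}^{(2)})$ equal $(m-2)/(m-1)^2$. For $x\in C_i$ and $y\notin C_i$, both vanish. If $x$ lies in none of the $C_i$, then $p_{xy}^{(2)}=p_{xy}$ and $p_{yx}=p_{xx}^{(2)}=0$. So $P$ is a stationary solution of \eqref{eq:flow}, and hence curvature sharp.
\end{proof}

\end{document}
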